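\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{cm}{The Cafure--Matera bound}
\newtheorem*{jordan}{Jordan's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RM}{RM}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Exceptional sum-free power functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A function on $\F_{2^n}$ is $k$th order sum-free if its values have a nonzero sum over every $k$-dimensional affine subspace. For $k=2$ these are the almost perfect nonlinear functions, and Hernando and McGuire proved that the Gold and Kasami numbers are the only positive odd exponents $d$ for which $x^d$ has this property over infinitely many fields. We solve the corresponding problem for all higher orders. For $k\ge 3$, the only odd integers $d$, positive or negative, for which $x^d$ is $k$th order sum-free over infinitely many fields are Carlet's exponents $1+2^j+\cdots+2^{j(k-1)}$. The result is effective. The proof produces absolutely irreducible components of certain hypersurfaces by induction on $k$.
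\end{abstract}

\maketitle

\section{Introduction}

A function $f:\F_{2^n}\to\F_{2^n}$ is \emph{$k$th order sum-free}, where $1\le k\le n$, if
\[
\sum_{x\in F}f(x)\ne 0
\]
for every \emph{$k$-flat} $F$, that is, for every affine $\F_2$-subspace of $\F_{2^n}$ of dimension~$k$. For $k=1$ these functions are the permutations and for $k=2$ they are the almost perfect nonlinear (APN) functions. The general notion is due to Carlet~\cite{Car1}, who was led to it by integral attacks on block ciphers. Heering, Kaspers, and Taranchuk~\cite{HKT} related it to subcodes of Reed--Muller codes and to partitions of Grassmannians. Section~\ref{sec:background}, which is not needed for the proofs, says more about these connections.

Many APN functions are known, but sum-free functions of a fixed order $k\ge 3$ seem to be rare (see Kaspers~\cite{Kas}), and a basic problem in the subject is to decide which ones exist. We study this problem for power functions. We admit negative exponents, with the convention $0^d=0$. Squaring a function does not affect sum-freedom, so it suffices to consider odd exponents.

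\begin{definition}
An odd integer $d$ is \emph{exceptional of order $k$} if $x\mapsto x^d$ is $k$th order sum-free on $\F_{2^n}$ for infinitely many $n$.
\end{definition}

Carlet~\cite{Car1},~\cite{Car2} found the examples
\begin{equation}
d=1+2^j+2^{2j}+\cdots+2^{(k-1)j}\qquad(j\ge 1),   \label{eqn:carlet}
\end{equation}
which we call the \emph{Carlet exponents} of order $k$. For $k=2$ they are the Gold numbers. In this case there is a second family, the Kasami numbers, and Hernando and McGuire~\cite{HM} proved the longstanding conjecture that there are no further positive examples. We complete the classification for all orders (see Table~\ref{tab:exponents}). In particular, the Kasami numbers have no analogue of higher order.

\begin{table}[ht]
\centering
\caption{The positive exceptional exponents}
\label{tab:exponents}
\begin{tabular}{c|c|c}
\hline
Order & Exponent $d$ & Reference\\\hline\hline
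$k=1$ & every odd $d$ & trivial\\
$k=2$ & $2^j+1$ and $4^j-2^j+1$ & \cite{HM}\\
$k\ge 3$ & $(2^{jk}-1)/(2^j-1)$ & Theorem~\ref{thm:main}\\\hline
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:main}
Let $3\le k\le n$ and let $d$ be an odd integer. Put $D=d$ if $d>0$ and $D=2^{k+1}\abs{d}$ if $d<0$, and suppose that $2^n\ge 10D^{13/3}$. Then $x\mapsto x^d$ is $k$th order sum-free on $\F_{2^n}$ if and only if $d$ is of the form~\eqref{eqn:carlet} with $\gcd(j,n)=1$. In particular, the exceptional exponents of order $k$ are precisely the Carlet exponents of order $k$.
\end{theorem}

Earlier results in this direction concern special exponents. The case $d=-1$ is known from work of Carlet and Hou~\cite{CH} and of Ebeling, Hou, Rydell, and Zhao~\cite{EHRZ}. If $d$ has exactly $k$ nonzero binary digits, then the problem asks for the Moore exponent sets over $\F_2$. Bartoli and Zhou~\cite{BZ} classified such sets asymptotically over base fields with more than five elements. Hou and Zhao~\cite{HZ} studied the Welch function and other power functions of algebraic degree three. Theorem~\ref{thm:main} makes no assumption on the algebraic degree.

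Like Janwa, McGuire, and Wilson~\cite{JMW} in the case $k=2$, we reduce the problem to finding an absolutely irreducible factor of a certain polynomial. For $k=2$ this is done in~\cite{JMW} and~\cite{HM} by counting singular points and applying Bezout's Theorem. We use two local arguments instead. The first lifts factors from order $k-1$ to order~$k$. The second applies this lifting along two different hyperplanes to show that conjugate tangent planes belong to the same factor. It needs $k\ge 3$, and it is the step that rules out exponents of Kasami type.

\section{Background and motivation}
\label{sec:background}

\subsection{Higher order derivatives}

Write $\Delta_af(x)=f(x+a)+f(x)$. If $a_1,\dots,a_k$ are linearly independent over $\F_2$, then $\Delta_{a_1}\cdots\Delta_{a_k}f(x)$ is the sum of $f$ over the flat $x+\langle a_1,\dots,a_k\rangle$. Hence $f$ is $k$th order sum-free if and only if none of these derivatives has a zero. Integral attacks exploit flats over which a function sums to zero, and a sum-free function offers no such flat of dimension $k$ (see~\cite{Car1} and~\cite{Car2}).

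\subsection{Coding theory}

Index the coordinates of the Reed--Muller code $\RM(n-k,n)$ by $\F_{2^n}$. This code has minimum distance $2^k$, and its words of minimum weight are the incidence vectors of the $k$-flats~\cite[Ch.~13]{MS}. Let $\mathcal C_d$ be the subcode consisting of the words $(c_x)$ with $\sum_xc_xx^d=0$. This is an extended cyclic code, obtained by adjoining one conjugacy class of zeros. Its minimum distance exceeds $2^k$ if and only if $x\mapsto x^d$ is $k$th order sum-free (see~\cite{HKT} for the correspondence for general functions). For $k=2$ and $d=3$ we get the extended double-error-correcting BCH code. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
Let $k\ge 3$ and let $d$ be odd. Then $\mathcal C_d$ has larger minimum distance than $\RM(n-k,n)$ for infinitely many $n$ if and only if $d$ is a Carlet exponent of order $k$.
\end{corollary}

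\section{Sum-free monomial functions}
\label{sec:monomials}

Let $\F$ be the algebraic closure of $\F_2$. For $t\in\F_2^k$, write
\[
t\cdot A=t_1A_1+\cdots+t_kA_k\quad\text{and}\quad Y_t=X+t\cdot A,
\]
and, for odd $d$, define
\[
S_{d,k}(X,A_1,\dots,A_k)=\sum_{t\in\F_2^k}Y_t^d.
\]
For $d>0$ this is a homogeneous polynomial. For $d<0$ it is a rational function, whose \emph{numerator} $S_{d,k}\prod_tY_t^{\abs d}$ is homogeneous of degree $(2^k-1)\abs d$ and is divisible by none of the $Y_t$.

By a \emph{factor} of a nonzero polynomial we always mean a divisor that is irreducible over $\F$, taken up to scalars. It is \emph{simple} if it has multiplicity one. For $d<0$, the factors of $S_{d,k}$ are those of its numerator.

\begin{definition}
A factor of a polynomial over $\F_q$ is \emph{good} if it is simple, has degree at least $2$, and is defined over $\F_q$. For $S_{d,k}$ we take $q=2$.
\end{definition}

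A factor is defined over $\F_q$ if and only if it is fixed by the Frobenius map, which raises all coefficients to the $q$th power.

The \emph{digits} of $d$ are the integers $0=e_0<e_1<\cdots$ in the $2$-adic expansion $d=\sum_i2^{e_i}$, and their number is the \emph{weight} $\wt(d)$. Negative integers have infinite weight. For a set $E$ of $k$ nonnegative integers, put
\[
M_E(A_1,\dots,A_k)=\det\big(A_i^{2^e}\big)_{e\in E,\,1\le i\le k}.
\]
We shall use Moore's identity~\cite[Lemma~3.51]{LN}: $M_{\{0,j,\dots,(k-1)j\}}$ is the product of all nonzero linear forms in $A_1,\dots,A_k$ over $\F_{2^j}$, one from each class of proportional forms.

Let $G$ be a nonzero homogeneous polynomial in $X,A_1,\dots,A_k$, possibly divided by a product of the $Y_t$. The \emph{tangent cone} $\cone(G)$ is the homogeneous part of lowest degree of the power series $G(1,A_1,\dots,A_k)$. It is multiplicative in $G$, and $\cone(Y_t)=1$.

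\begin{lemma}
\label{lem:cone}
If $\wt(d)<k$, then $S_{d,k}=0$. Otherwise $\cone(S_{d,k})=M_E$, where $E$ consists of the $k$ smallest digits of $d$. If $\wt(d)=k$, then $S_{d,k}=M_E$.
\end{lemma}
\begin{proof}
We have
\begin{equation}
S_{d,k}(1,A_1,\dots,A_k)=\sum_{m\ge 1}\binom dm\sum_{t\in\F_2^k}(t\cdot A)^m.   \label{eqn:expansion}
\end{equation}
Since $(1+T)^d=\prod_i(1+T^{2^{e_i}})$ in $\F_2[[T]]$, the coefficient $\binom dm$ is odd if and only if every digit of $m$ is a digit of $d$. The power $(t\cdot A)^m$ is the product of the sums $\sum_it_iA_i^{2^e}$, where $e$ runs through the digits of $m$. A monomial in $t_1,\dots,t_k$ sums to $1$ over $\F_2^k$ if it involves every $t_i$, and to $0$ otherwise. Hence the inner sum in~\eqref{eqn:expansion} is zero if $\wt(m)<k$, and equals $M_{E'}$ if the digits of $m$ form a set $E'$ of size $k$. All assertions follow.
\end{proof}

For completeness we include the short proof of the following known result, whose main part is due to Carlet~\cite{Car1},~\cite{Car2}.

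\begin{proposition}
\label{pro:carlet}
Let $2\le k\le n$ and let $d$ be given by~\eqref{eqn:carlet}. Then $x\mapsto x^d$ is $k$th order sum-free on $\F_{2^n}$ if and only if $\gcd(j,n)=1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cone} and Moore's identity, the function is $k$th order sum-free if and only if any $k$ elements of $\F_{2^n}$ that are independent over $\F_2$ remain independent over $\F_{2^j}$. This holds if $\gcd(j,n)=1$, since the two fields are then linearly disjoint. Otherwise their intersection contains some $\alpha\notin\F_2$, and the condition fails for every independent set containing $1$ and $\alpha$.
\end{proof}

The main work lies in the following result, which is proved in Sections~\ref{sec:factors} and~\ref{sec:proof}.

\begin{theorem}
\label{thm:factor}
Let $k\ge 3$ and let $d\ne -1$ be an odd integer with $\wt(d)\ge k$. If $d$ is not a Carlet exponent of order $k$, then $S_{d,k}$ has a good factor.
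\end{theorem}

To pass from factors to flats, we use an explicit form of the Lang--Weil estimate~\cite[Theorem~5.2]{CM}.

\begin{cm}
Let $Z$ be an absolutely irreducible polynomial of degree $\delta$ in $k+1$ variables over $\F_q$. Then the number $N$ of its zeros in $\F_q^{k+1}$ satisfies
\[
\abs{N-q^k}\le(\delta-1)(\delta-2)q^{k-1/2}+5\delta^{13/3}q^{k-1}.
\]
\end{cm}

\begin{proposition}
\label{pro:points}
Let $k\ge 3$, let $D\ge 2^k-1$, and let $q=2^n\ge 10D^{13/3}$. Let $Z\in\F_q[X,A_1,\dots,A_k]$ be absolutely irreducible with $2\le\deg Z\le D$. Then $Z$ has a zero in $\F_q^{k+1}$ whose coordinates are linearly independent over $\F_2$.
\end{proposition}
\begin{proof}
There are fewer than $2^{k+1}$ nonzero linear forms over $\F_2$ in $k+1$ variables. None of them divides $Z$, so each has at most $Dq^{k-1}$ zeros in common with $Z$. Hence the number of zeros of the required kind is at least
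\[
q^{k-1}\big(q-D^2\sqrt q-5D^{13/3}-2^{k+1}D\big).
\]
We have $D^2\sqrt q\le q/3$ and, since $D\ge 7$, also $2^{k+1}D\le 3D^2\le D^{13/3}$. The expression in parentheses is therefore at least $q-q/3-3q/5>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:factor}]
If $\wt(d)<k$, then $x^d$ sums to zero over every $k$-flat by Lemma~\ref{lem:cone}. Carlet exponents are covered by Proposition~\ref{pro:carlet}. In the remaining cases $D\ge 2^k-1$, and we have to find a $k$-flat over which $x^d$ sums to zero.

If $d\ne -1$, then $S_{d,k}$ has a good factor, whose degree is at most $D$. Proposition~\ref{pro:points} gives a zero $(x,a_1,\dots,a_k)$ of this factor with independent coordinates. No $Y_t$ vanishes at this point, so $x+\langle a_1,\dots,a_k\rangle$ is the required flat.

If $d=-1$, we apply the same argument to the exponent $2^{k+1}-3\le D$, whose digits form the set $E=\{0,2,3,\dots,k\}$. We obtain independent $a_1,\dots,a_k\in\F_{2^n}$ with $M_E(a_1,\dots,a_k)=0$. Let $U$ be their span. The polynomial $\prod_{u\in U}(T+u)$ is a scalar multiple of $M_{\{0,1,\dots,k\}}(a_1,\dots,a_k,T)$, so its coefficient of $T^2$ vanishes. This means that the inverses of the nonzero elements of $U$ sum to zero.
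\end{proof}

\section{Construction of good factors}
\label{sec:factors}

\subsection{Initial forms}

We begin with a standard observation, versions of which appear in~\cite{AMR} and~\cite{BZ}.

\begin{lemma}
\label{lem:transfer}
Let $G$ be a nonzero polynomial over $\F_q$. Let $\Gamma(G)$ be its homogeneous part of lowest or of highest degree, or its leading coefficient with respect to one variable, or, if $G$ is homogeneous, its tangent cone. If $\Gamma(G)$ has a good factor, then so has $G$.
\end{lemma}
\begin{proof}
Let $P$ be a good factor of $\Gamma(G)$. Since $\Gamma$ is multiplicative, there is exactly one factor $Z$ of $G$ such that $P$ divides $\Gamma(Z)$, and $Z$ is simple. Since $\Gamma$ commutes with the Frobenius map, $Z$ is defined over $\F_q$. Finally, $\deg Z\ge\deg P\ge 2$.
\end{proof}

\subsection{Raising the order}

The next lemma relates an exponent to the exponent obtained by deleting its smallest digit. The irreducibility criterion in its proof is the one used for plane curves in~\cite[Proposition~2]{JMW}.

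\begin{lemma}
\label{lem:lift}
Let $k\ge 3$ and $d=1+Q\ell$, where $Q=2^j\ge 2$ and $\ell$ is odd with $\wt(\ell)\ge k-1$. Let $C$ be a simple factor of $S_{\ell,k-1}$ of degree at least~$2$. Then there is exactly one factor $Z$ of $S_{d,k}/A_k$ such that $C$ divides $Z|_{A_k=0}$. It is a simple factor of $S_{d,k}$, and $C^Q$ divides the nonzero polynomial $Z|_{A_k=0}$. If $C$ is good, then so is $Z$.
\end{lemma}
\begin{proof}
Write $A=A_k$ and let $\Oc$ be the localisation of $\F[X,A_1,\dots,A_k]$ at the prime ideal $(A,C)$. This is a regular local ring of dimension two, in which all $Y_t$ are units. Since $C$ is simple, its maximal ideal is generated by $A$ and $z=S_{\ell,k-1}$.

For every unit $Y$ of $\Oc$ we have $(Y+A)^d=(Y+A)(Y^Q+A^Q)^\ell$, and so
\[
(Y+A)^d+Y^d\equiv AY^{Q\ell}+A^QY^{d-Q}\pmod{A^{Q+1}}.
\]
Summing over $Y=Y_t$ for $t\in\F_2^{k-1}$ gives
\begin{equation}
S_{d,k}/A=z^Q+uA^{Q-1},\quad\text{where}\quad u\equiv S_{d-Q,k-1}\pmod A.   \label{eqn:local}
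\end{equation}
We postpone the proof of the following fact.

\begin{claim}
\label{cla:unit}
$C$ does not divide $S_{d-Q,k-1}$.
\end{claim}

Thus $u$ is a unit. The graded ring of $\Oc$ is a polynomial ring in $A$ and $z$ over the residue field, and the initial form of $S_{d,k}/A$ is a scalar multiple of $A^{Q-1}$. Suppose that $S_{d,k}/A=gh$ for nonunits $g,h\in\Oc$. Then the initial forms of $g$ and $h$ are scalar multiples of $A^r$ and $A^s$, where $r,s\ge 1$ and $r+s=Q-1$. Hence the images of $g$ and $h$ in the discrete valuation ring $\Oc/(A)$ have valuations at least $r+1$ and $s+1$. This is impossible, since their product $z^Q$ has valuation $Q$.

Therefore exactly one factor $Z$ of $S_{d,k}/A$, counted with multiplicity, lies in the ideal $(A,C)$. By~\eqref{eqn:local}, its image in $\Oc/(A)$ has valuation $Q$. So $Z|_{A=0}$ is nonzero and divisible by $C^Q$. In particular $Z\ne A$, so that $Z$ is a simple factor of $S_{d,k}$, and $\deg Z\ge 2$. If $C$ is defined over $\F_2$, then so is $Z$, by uniqueness.
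\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:unit}]
For odd $m$, the gradient of $S_{m,k-1}$ is
\[
\nabla S_{m,k-1}=\sum_{t\in\F_2^{k-1}}Y_t^{m-1}\,(1,t_1,\dots,t_{k-1}).
\]
Since $d-Q-1=Q(\ell-1)$, the entries of $\nabla S_{d-Q,k-1}$ are the $Q$th powers of those of $\nabla S_{\ell,k-1}$.

We now work in the function field of the hypersurface $C=0$. There $\nabla C\ne 0$, because $C$ is irreducible over a perfect field. As $C$ is a simple factor, $v=\nabla S_{\ell,k-1}$ is a nonzero multiple of $\nabla C$. If $C$ divides $S_{d-Q,k-1}$, then $\nabla S_{d-Q,k-1}$ is also a multiple of $\nabla C$. Hence $v$ is proportional to its entrywise $Q$th power, and so is proportional to a nonzero vector $(c_0,\dots,c_{k-1})$ over $\F_Q$. Euler's identity for $S_{\ell,k-1}$ then shows that
\[
c_0X+c_1A_1+\cdots+c_{k-1}A_{k-1}
\]
vanishes on the hypersurface. This contradicts $\deg C\ge 2$.
\end{proof}

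\subsection{Moore determinants}

We next treat exponents of weight exactly~$k$. For $k=3$, the following lemma can also be deduced from work of Borges~\cite{Bor} on Frobenius nonclassical curves. Related results for general $k$ are in~\cite{BZ}.

\begin{lemma}
\label{lem:moore}
Let $E$ be a set of $k\ge 3$ nonnegative integers containing $0$. If $E$ is not an arithmetic progression, then $M_E$ has a good factor over $\F_2$.
\end{lemma}
\begin{proof}
First let $k=3$ and write $E=\{0,j,i+j\}$, where $i,j\ge 1$ and $i\ne j$. With $m_r=M_{\{0,r\}}(A_1,A_2)$, we have
\begin{equation}
M_E=m_j\,A_3^{2^{i+j}}+m_{i+j}\,A_3^{2^j}+m_i^{2^j}A_3.   \label{eqn:moore3}
\end{equation}
We distinguish two cases.

\smallskip
\noindent$\bullet$ \emph{$j$ does not divide $i$.} Choose $\alpha\in\F_{2^j}\setminus\F_{2^i}$, so that $\alpha\notin\F_{2^{i+j}}$. Then $p=A_1+\alpha A_2$ divides $m_j$ exactly once and does not divide $m_{i+j}$. In this paragraph, degrees and leading coefficients refer to the variable $A_3$. Exactly one factor $Z$ of $M_E$ has its leading coefficient divisible by $p$, and $Z$ is simple. Reduction modulo $p$ preserves the degree of $M_E/Z$ and turns $M_E$ into a polynomial of degree $2^j$. Hence $M_E/Z$ has degree at most $2^j$, and $Z$ has degree at least $2^{i+j}-2^j\ge 2^j$. Since $A_3$ divides $M_E/Z$, every factor other than $Z$ has degree less than $2^j$. Thus $Z$ is fixed by the Frobenius map, and so is good.

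\smallskip
\noindent$\bullet$ \emph{$j$ divides $i$.} Put $Q=2^j$ and $r=i/j+1\ge 3$, and consider
\[
L(T)=T^{Q^r}+bT^Q+cT.
\]
If $b$ and $c$ are indeterminates, then the roots of $L$ form an $r$-dimensional vector space $W$ over $\F_Q$. The following is proved at the end of this section.

\begin{claim}
\label{cla:galois}
The Galois group of $L$ over $\F(b,c)$ is $\GL(W)$.
\end{claim}

Let $V$ be the set of zeros of $M_E$ whose three coordinates are linearly independent over $\F_Q$. This is an open subset of a surface. For each point of $V$, there is a unique pair $(b,c)$ such that the three coordinates are roots of $L$, and it is found from the first two coordinates by Cramer's rule. This defines a morphism from $V$ to the plane, whose fibres consist of the independent triples of roots of $L$. The fibres are finite, so every component of $V$ dominates the plane. The components therefore correspond to the orbits of the Galois group on independent triples in $W$. By Claim~\ref{cla:galois} there is exactly one orbit.

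Hence the closure of $V$ is defined by a single factor $Z$ of $M_E$, which is fixed by the Frobenius map. By the definition of $V$, it is not a linear form over $\F_2$, so $\deg Z\ge 2$. By~\eqref{eqn:moore3}, a repeated factor of $M_E$ divides $\partial M_E/\partial A_3=m_i^{2^j}$, and so is linear. Thus $Z$ is good.

\smallskip
Now let $k\ge 4$ and use induction. At least one of the sets $E\setminus\{\max E\}$ and $E\setminus\{0\}$ is not an arithmetic progression. In the first case we apply Lemma~\ref{lem:transfer}, noting that $M_{E\setminus\{\max E\}}$ is the leading coefficient of $M_E$ with respect to $A_k$. In the second case we write $d=\sum_{e\in E}2^e=1+2^j\ell$ with $\ell$ odd. The $k-1$ digits of $\ell$ are not in arithmetic progression, so $S_{\ell,k-1}$ has a good factor by Lemma~\ref{lem:cone} and induction. By Lemma~\ref{lem:lift}, so has $S_{d,k}=M_E$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:galois}]
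Let $G\le\GL(W)$ be the Galois group. The polynomial $L(T)/T$ is monic of degree one in $c$, hence irreducible, so $G$ is transitive on $W\setminus\{0\}$.

Let $K$ be the algebraic closure of $\F(b)$ and let $I\le G$ be the Galois group of $L$ over $K((c))$. We have
\[
L(T)\equiv\big(T^{Q^{r-1}}+b^{1/Q}T\big)^Q\pmod c.
\]
Hence the roots of positive valuation form a one-dimensional subspace $\Lambda$ of $W$. Since $I$ acts trivially on the residue field $K$, it acts trivially on $W/\Lambda$. If $w\in W$ has residue $\rho\in K$, then $w+\rho$ is a root of positive valuation of $L(T)+c\rho$. The Newton polygon shows that the nonzero elements of $\Lambda$ have valuation $1/(Q-1)$, and that $w+\rho$ has valuation $1/Q$ if $w\notin\Lambda$. Therefore $I$ is transitive on $\Lambda\setminus\{0\}$ and on each coset $w+\Lambda\ne\Lambda$.

Let $I_1$ be the subgroup of $I$ that fixes $\Lambda$ pointwise. It is normal of index $Q-1$. The number of its orbits on a coset $w+\Lambda\ne\Lambda$ divides both $Q-1$ and $Q$, so $I_1$ is transitive on this coset. The elements of $I_1$ have the form $w\mapsto w+\phi(w)$ with $\phi\in\Hom(W/\Lambda,\Lambda)$. The maps $\phi$ that occur form an additive group, and conjugation by $I$ shows that this group is an $\F_Q$-subspace. By transitivity on the cosets, these maps have no common nonzero zero in $W/\Lambda$, so every $\phi$ occurs.

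Thus $G$ contains all transvections with centre $\Lambda$ and, by conjugation, all transvections. Hence $G\ge\SL(W)$. Finally, the determinant of an element of $I$ is the scalar by which it acts on $\Lambda$, and this takes all values in $\F_Q^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}
\label{sec:proof}

If the $k$ smallest digits of $d$ are not in arithmetic progression, then $S_{d,k}$ has a good factor by Lemmas~\ref{lem:cone},~\ref{lem:transfer}, and~\ref{lem:moore}. Otherwise the tangent cone of $S_{d,k}$ is a product of linear forms, and a different argument is needed. We first consider $k=3$ and a common difference of at least $2$.

\begin{proposition}
\label{pro:link}
Suppose that $\wt(d)\ge 4$ and that the three smallest digits of $d$ are $0,j,2j$, where $j\ge 2$. Then $S_{d,3}$ has a good factor.
\end{proposition}
\begin{proof}
Put $Q=2^j$ and $d=1+Q\ell$. The three smallest digits of $\ell$ are $0,j,e$ for some $e>j$. Let $\alpha\in\F_Q\setminus\F_2$. By Lemma~\ref{lem:cone} and Moore's identity, $A_1+\alpha A_2$ divides $\cone(S_{\ell,2})$ exactly once. Hence it divides $\cone(C)$ for a simple factor $C$ of $S_{\ell,2}$.

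We show that $\deg C\ge 2$. Otherwise $C=A_1+\alpha A_2$, so that $S_{\ell,2}(1,\alpha T,T)=0$. Then~\eqref{eqn:expansion} gives
\[
1+\alpha^m+(1+\alpha)^m=0
\]
for every $m\ge 1$ whose digits are digits of $\ell$. Taking $m=1+2^e$, we get $\alpha^{2^e}=\alpha$. Taking $m=1+Q+2^e$, we then get $0=1+\alpha^3+(1+\alpha)^3=\alpha+\alpha^2$, a contradiction.

The polynomial $\cone(S_{d,3})=M_{\{0,j,2j\}}$ is the product of all linear forms in $A_1,A_2,A_3$ over $\F_Q$, each taken once up to scalars. Hence, for $\beta,\gamma\in\F_Q$, there is a unique factor $Z(\beta,\gamma)$ of $S_{d,3}$ whose tangent cone is divisible by
\[
A_1+\beta A_2+\gamma A_3,
\]
and this factor is simple.

Let $Z$ be the factor obtained from $C$ by Lemma~\ref{lem:lift}. Then $\cone(Z)$ divides $M_{\{0,j,2j\}}/A_3$, so it is a product of distinct linear forms over $\F_Q$, none of which is $A_3$. Therefore its restriction to $A_3=0$ is nonzero and equals $\cone(Z|_{A_3=0})$. By Lemma~\ref{lem:lift}, this restriction is divisible by $(A_1+\alpha A_2)^Q$. Only the $Q$ forms $A_1+\alpha A_2+\gamma A_3$ with $\gamma\in\F_Q$ restrict to $A_1+\alpha A_2$, so all of them divide $\cone(Z)$.

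We have shown that, for each $\alpha\in\F_Q\setminus\F_2$, the factor $Z(\alpha,\gamma)$ is independent of $\gamma$. Since $S_{d,3}$ is symmetric in $A_2$ and $A_3$, the factor $Z(\beta,\alpha)$ is likewise independent of $\beta$. As $Q\ge 4$, such an $\alpha$ exists, and we obtain
\[
Z(\alpha,\alpha)=Z(\alpha,\alpha^2)=Z(\alpha^2,\alpha^2).
\]
The last factor is the image of the first under the Frobenius map. Hence $Z(\alpha,\alpha)$ is defined over $\F_2$. Its degree is at least $Q$, so it is good.
\end{proof}

If the common difference is $1$, then a good factor exists already in order two. For positive exponents this is a theorem of Janwa, McGuire, and Wilson. For negative exponents we use the following classical result (see~\cite[Theorem~13.1]{Wie}).

\begin{jordan}
Let $G$ be a primitive permutation group of degree $m$. If a subgroup of $G$ is transitive on a set $\Omega$ with $1<\abs\Omega<m$ and fixes all other points, then $G$ is $2$-transitive.
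\end{jordan}

\begin{proposition}
\label{pro:order2}
Let $\ell\equiv 3\pmod 4$ and $\ell\notin\{-1,3\}$. Then $S_{\ell,2}$ has a good factor.
\end{proposition}
\begin{proof}
For $\ell>3$ with $\ell\equiv3\pmod 4$, it is proved in~\cite{JMW} that
\[
\frac{x^\ell+y^\ell+z^\ell+(x+y+z)^\ell}{(x+y)(x+z)(y+z)}
\]
is absolutely irreducible. Its degree is at least $4$, so the substitution $(x,y,z)=(X,X+A_1,X+A_2)$ turns it into a good factor of $S_{\ell,2}$.

Now let $\ell=-m$, where $m\ge 5$ is odd. The polynomial $x^m+(x+1)^m$ has degree $m-1$, has distinct roots, and is invariant under $x\mapsto x+1$. Hence it equals $g(x^2+x)$, where $g$ is squarefree of degree $(m-1)/2$ and $g(0)=1$. With $\varphi(u)=g(u)/u^m$, we have
\begin{equation}
S_{\ell,2}(x,1,x+y)=\varphi(x^2+x)+\varphi(y^2+y).   \label{eqn:phi}
\end{equation}

The rational function $\varphi$ has degree $m$. It has $(m-1)/2$ simple zeros, so it is separable, and it has a zero of order $(m+1)/2$ at infinity. Let $G$ be its monodromy group over $\F$, a transitive group of degree $m$. An inertia group above $0$ is transitive on a set $\Omega$ of size $(m+1)/2$ and fixes all other points. A block of $G$ that meets both $\Omega$ and its complement must contain $\Omega$, and so has more than $m/2$ points. Hence, for every system of proper blocks, $\Omega$ is a union of blocks. Since $\abs\Omega$ is coprime to $m$, the group $G$ is primitive. By Jordan's Theorem it is $2$-transitive. Thus the conditions $\varphi(u)=\varphi(v)$ and $u\ne v$ define an irreducible curve.

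This curve has a place at which $u$ has a pole and $v$ takes a root of $g$ as its value. Since $\varphi$ is unramified at this root, the pole of $u$ is simple. Hence neither $u$ nor $u+v$ is of the form $w^2+w$ in the function field of the curve, and by symmetry neither is $v$. So the cover given by $x^2+x=u$ and $y^2+y=v$ is irreducible too.

It now follows from~\eqref{eqn:phi} that $S_{\ell,2}$ has exactly one factor $Z$ other than $A_1$, $A_2$, and $A_1+A_2$. This factor is defined over $\F_2$. It is not one of the $Y_t$, so it is not linear. A repeated factor would divide the numerator of
\[
\partial S_{\ell,2}/\partial A_2=(X+A_2)^{\ell-1}+(X+A_1+A_2)^{\ell-1},
\]
which is a nonzero product of linear forms. Hence $Z$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We use induction on $k$. As noted at the beginning of this section, we may assume that the $k$ smallest digits of $d$ are $0,j,\dots,(k-1)j$. Since $d$ is not a Carlet exponent of order $k$, we have $\wt(d)\ge k+1$. Write $d=1+2^j\ell$. Then $\wt(\ell)\ge k$, and the two smallest digits of $\ell$ are $0$ and $j$. Moreover $\ell\ne-1$, since otherwise $j=1$ and $d=-1$.

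Let $k=3$. If $j\ge 2$, we apply Proposition~\ref{pro:link}. If $j=1$, then $\ell\equiv 3\pmod 4$ and $\ell\notin\{-1,3\}$, so we apply Proposition~\ref{pro:order2} and Lemma~\ref{lem:lift}.

Let $k\ge 4$. Since $\wt(\ell)\ge k$, the number $\ell$ is not a Carlet exponent of order $k-1$. Hence $S_{\ell,k-1}$ has a good factor by induction, and $S_{d,k}$ has one by Lemma~\ref{lem:lift}.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Final remarks}

Because the factor in Theorem~\ref{thm:factor} is simple, the result extends to many polynomials.

\begin{corollary}
Let $k\ge 3$ and let $f\in\F_{2^n}[x]$ satisfy $2^n\ge 10(\deg f)^{13/3}$. Consider the exponents of weight at least $k$ that occur in $f$. If the largest or the smallest of them is odd and is not a Carlet exponent of order $k$, then $f$ is not $k$th order sum-free on $\F_{2^n}$.
\end{corollary}
\begin{proof}
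Let $d$ be this exponent. By Lemma~\ref{lem:cone}, the homogeneous part of highest or lowest degree of $\sum_tf(Y_t)$ is a nonzero scalar multiple of $S_{d,k}$. Now apply Theorem~\ref{thm:factor}, Lemma~\ref{lem:transfer}, and Proposition~\ref{pro:points} with $D=\deg f$.
\end{proof}

We have not classified all polynomials that are $k$th order sum-free over infinitely many extensions. This would be the higher order analogue of the conjecture of Aubry, McGuire, and Rodier~\cite{AMR} on APN polynomials. Nor does our method apply to exponents that are large compared with $2^{3n/13}$.

\begin{thebibliography}{99}

\bibitem{AMR}
Y.~Aubry, G.~McGuire, and F.~Rodier, \emph{A few more functions that are not APN infinitely often}, Finite fields: theory and applications, Contemp. Math., vol.~518, Amer. Math. Soc., 2010, pp.~23--31.

\bibitem{BZ}
D.~Bartoli and Y.~Zhou, \emph{Asymptotics of Moore exponent sets}, J. Combin. Theory Ser. A \textbf{175} (2020), 105281.

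\bibitem{Bor}
H.~Borges, \emph{On multi-Frobenius non-classical plane curves}, Arch. Math. (Basel) \textbf{93} (2009), 541--553.

\bibitem{CM}
A.~Cafure and G.~Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem{Car1}
C.~Carlet, \emph{Two generalizations of almost perfect nonlinearity}, Cryptology ePrint Archive, Paper 2024/841.

\bibitem{Car2}
C.~Carlet, \emph{A notion on S-boxes for a partial resistance to some integral attacks}, Cryptology ePrint Archive, Paper 2024/1693.

\bibitem{CH}
C.~Carlet and X.-D. Hou, \emph{More on the sum-freedom of the multiplicative inverse function}, arXiv:2407.14660.

\bibitem{EHRZ}
A.~Ebeling, X.-D. Hou, A.~Rydell, and S.~Zhao, \emph{On sum-free functions}, arXiv:2410.10426.

\bibitem{HKT}
P.~Heering, C.~Kaspers, and V.~Taranchuk, \emph{On Reed--Muller subcodes, Grassmannian partitions and sum-free functions}, arXiv:2605.22958.

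\bibitem{HM}
F.~Hernando and G.~McGuire, \emph{Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions}, J. Algebra \textbf{343} (2011), 78--92.

\bibitem{HZ}
X.-D. Hou and S.~Zhao, \emph{Further results on sum-freedom of binary and $q$-ary functions}, arXiv:2609.31489.

\bibitem{JMW}
H.~Janwa, G.~McGuire, and R.~M. Wilson, \emph{Double-error-correcting cyclic codes and absolutely irreducible polynomials over $\mathrm{GF}(2)$}, J. Algebra \textbf{178} (1995), 665--676.

\bibitem{Kas}
C.~Kaspers, \emph{Nonvanishing $k$-flats of Boolean and vectorial functions}, arXiv:2603.28266.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem{Wie}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

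\end{thebibliography}

\end{document}
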